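# Ornstein–Zernike bounds for mixing percolation models without correlation inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ott proved that in a finite-range, insertion-tolerant percolation model with exponential decay and exponential ratio weak mixing, $P(0\leftrightarrow x)=e^{-\nu(x)+o(|x|)}$ for a norm $\nu$. We prove this under a one-sided decoupling condition with no rate. Under ratio weak mixing for all local events we prove $P(0\leftrightarrow x)\asymp |x|^{-(d-1)/2}e^{-\nu(x)}$, together with two-sided curvature bounds for $\nu$. No correlation inequality, Markov property or deletion tolerance is assumed. An example in every dimension shows that the prefactor need not converge.

## 1. Introduction

### Setting

Let $\mathcal S\subset\mathbb Z^d\setminus\{0\}$ be a finite symmetric generating set, whose elements we call *steps*. The edges are the pairs $\{y,y+z\}$ with $z\in\mathcal S$. Let $P$ be a translation-invariant law on configurations $\omega$ of open and closed edges, and put $G(x)=P(0\leftrightarrow x)$. We use the following hypotheses.

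- **(I) Insertion tolerance.** For some $p\in(0,1)$, each edge is open with conditional probability at least $p$ given all other edges.
- **(E) Exponential decay.** $P(0\leftrightarrow\{y:|y|>n\})\le Ce^{-cn}$.
- **(M) Ratio weak mixing** [A1]. There are $c_0,C_0>0$ with the following property. If $A,B$ depend on finite edge sets $F,F'$ and $\delta:=C_0\sum_{f\in F,f'\in F'}e^{-c_0d(f,f')}\le\frac12$, then $|P(A\cap B)-P(A)P(B)|\le\delta P(A)P(B)$.
- **(D) One-sided decoupling.** For every $\varepsilon>0$ and all $n\ge n_0(\varepsilon)$,
$$P(A\cap B)\ge e^{-\varepsilon n}P(A)P(B)$$
whenever $A=\{a\leftrightarrow b\text{ in }F\}$ and $B=\{a'\leftrightarrow b'\text{ in }F'\}$, with $F,F'$ finite, $\operatorname{diam}F\le n$ and $d(F,F')\ge\varepsilon n$.

Condition (D) follows from the FKG inequality. It also follows from (M), even if (M) is assumed only for connection events.

### Earlier results

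Under FKG, the decay rate of $G$ exists by Fekete's lemma. Without correlation inequalities, the best general result I know is Ott's [O, Theorem 1.1]: if (I) and (E) hold, and (M) holds for local connection events, then the decay rate exists in every direction and defines a norm $\nu$. It does not estimate the correction $e^{\nu(x)}G(x)$.

For general mixing models that also satisfy a case of FKG, Alexander [A2] bounded this correction above by $1$. His lower bound is $c|x|^{-C}$ for $d=2,3$, and of the form $e^{-C(\log|x|)^2}$ for $d\ge4$.

Non-perturbative proofs of the Ornstein–Zernike correction $|x|^{-(d-1)/2}$ concern specific models. These include subcritical Bernoulli percolation [CI], subcritical random-cluster models with $q\ge1$ ([CIV], with refinements in [DM, DG]), and finite connections in supercritical Bernoulli percolation [AK, FH]. Extending it to generic models is the stated motivation of [O]. It can fail for infinite-range models [AOV].

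### New results

**Theorem 1.** Assume (I), (E) and (D). There is a norm $\nu$ on $\mathbb R^d$ such that $G(x)=e^{-\nu(x)+o(|x|)}$ as $|x|\to\infty$.

**Theorem 2.** Assume (I), (E) and (M). There are $c,C>0$ such that, for all $x\in\mathbb Z^d\setminus\{0\}$,
$$c\,|x|^{-(d-1)/2}e^{-\nu(x)}\le G(x)\le C\,|x|^{-(d-1)/2}e^{-\nu(x)}.\tag{1}$$
Moreover, $\nu$ is differentiable away from $0$, and for all unit vectors $s$ and all $y\perp s$ with $|y|\le1$,
$$c|y|^2\le\nu(s+y)-\nu(s)-\nabla\nu(s)\cdot y\le C|y|^2.\tag{2}$$

**Theorem 3.** For every $d\ge1$ there is a nearest-neighbour model satisfying (I), (E) and (M) for which $n^{(d-1)/2}e^{n\nu(e_1)}G(ne_1)$ does not converge.

Theorem 1 gives Ott's conclusion under weaker hypotheses, and also covers the FKG case. Theorem 2 is the main result. Its hypotheses are Ott's, except that mixing is assumed in its usual form, for all local events. Theorem 3 shows that, in this generality, (1) cannot be sharpened to the classical asymptotic formula.

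For Theorem 2 we follow the skeleton and cone-point strategy of [CI, CIV], with two changes. First, we decompose the transcript of a randomized search instead of the cluster, so we never have to close an edge (Sections 3 and 4). Second, (M) makes the resulting pieces independent only up to a constant factor, with no rate of memory loss. Section 5 proves local limit bounds from this property alone.

### Conventions

Constants $c,C>0$ may change from line to line, and $\asymp$ means equality up to such factors. We write $[x]$ for a lattice point nearest to $x$.

If $O$ is a finite edge set, and $A$ is increasing or does not depend on $O$, then (I) gives
$$P(A\cap\{O\text{ open}\})\ge p^{|O|}P(A).\tag{3}$$
Any $a,b\in\mathbb Z^d$ are joined by a *connector*: a path of at most $C|a-b|$ edges that stays within distance $C$ of the segment $[a,b]$. Hence
$$|\log G(x)-\log G(y)|\le C|x-y|.\tag{4}$$

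Given a norm $\nu$, let $\mathcal T=\{t:\max_{\nu(y)=1}t\cdot y=1\}$. For each $x\neq0$ there is $t\in\mathcal T$ with $t\cdot x=\nu(x)$, which we call *dual* to $x$. For $t\in\mathcal T$, the *height* of $y$ is $h(y)=t\cdot y$, so $|h|\le\nu$. We write $\mathbf e$ for a step of maximal height. By compactness, $h(\mathbf e)\ge h_*>0$ uniformly in $t$.

## 2. Proof of Theorem 1

Call $(z,\alpha)\in(\mathbb Z^d\setminus\{0\})\times(0,\infty)$ *admissible* if there is $r<\infty$ such that, for all $k\ge1$,
$$P\big(0\leftrightarrow kz\text{ within distance }r\text{ of }[0,kz]\big)\ge e^{-k\alpha}.$$
In that case $(-z,\alpha)$ is admissible too, and $\alpha\ge c|z|$ by (E). Every step is admissible with $\alpha=\log(1/p)$. Therefore
$$\nu(x)=\inf\Big\{\sum_i\lambda_i\alpha_i:\ x=\sum_i\lambda_iz_i,\ \lambda_i>0,\ (z_i,\alpha_i)\text{ admissible}\Big\},$$
where the sums are finite, is a norm.

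We may restrict the infimum to linearly independent $z_i$. Indeed, given a nontrivial relation $\sum c_iz_i=0$, choose its sign so that $\sum c_i\alpha_i\ge0$. Then subtract a multiple of $(c_i)$ from $(\lambda_i)$ until a coefficient vanishes.

**Lower bound on $G$.** Fix such a representation of $x$, and fix $\eta\in(0,1)$. Put
$$k_i=\lfloor N\lambda_i\rfloor,\qquad k_i'=\lfloor(1-\eta)k_i\rfloor,\qquad y_i=\sum_{j<i}k_jz_j.$$
Consider the tubes around $[y_i,y_i+k_i'z_i]$ given by admissibility, and join consecutive tubes by connectors. Let $B_i$ be the event that $0\leftrightarrow y_i+k_i'z_i$ in the first $i$ tubes and the connectors between them.

By linear independence, the support of $B_i$ is at distance at least $c\eta N$ from the next tube for large $N$. So (D) and (3) give
$$P(B_{i+1})\ge e^{-N\lambda_{i+1}\alpha_{i+1}-C\eta N-o(N)}P(B_i).$$
Use (4), let $\eta\to0$, and optimize the representation. This gives $G([Nx])\ge e^{-N\nu(x)-o(N)}$. By (4) and compactness, the bound is uniform over unit vectors $x$.

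**Upper bound on $G$.** Fix $\varepsilon>0$, let $n=|x|$ be large, and take $t$ dual to $x$. By (E) and (4) there is a constant $A$ such that, with probability at least $G(x)/2$, an open path joins $0$ to $x$ inside the ball of radius $An$.

On such a path, let $b$ be the first vertex of height at least $h(x)$, and let $a$ be the last earlier vertex of height at most $0$. A union bound gives deterministic $a,b$ with $h(b-a)\ge\nu(x)$ and
$$q:=P(a\leftrightarrow b\text{ in }F)\ge cn^{-2d}G(x).$$
Here $F$ consists of the edges of the ball whose endpoints have heights in $[h(a),h(b)]$.

Put $z=b-a+\lceil\varepsilon n\rceil\mathbf e$. Join $b+jz$ to $a+(j+1)z$ by a straight path of steps $\mathbf e$. Let $B_k$ be the event that $a\leftrightarrow b+(k-1)z$ in $F,\dots,F+(k-1)z$ and the straight paths between them.

The support of $B_k$ is separated from $F+kz$ by a height gap of at least $h_*\varepsilon n$. So (D) and (3) give $P(B_{k+1})\ge e^{-C\varepsilon n}qP(B_k)$ for all $k$. Opening one last straight path shows that $(z,-\log q+C\varepsilon n)$ is admissible. Thus
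$$\nu(x)\le h(z)\le\nu(z)\le-\log G(x)+C\varepsilon n+C\log n.$$
Since $\varepsilon$ is arbitrary, the theorem follows. ∎

## 3. A search and its cuts

In Sections 3, 4 and 6 we assume (I), (E) and (M), and fix $t\in\mathcal T$. **All constants are uniform in $t$.** Put
$$R=\max_{z\in\mathcal S}\nu(z),\quad \beta=R/h_*\ge1,\quad\kappa=50\beta,\quad\Lambda=30\kappa,\quad Y=\{y:\nu(y)\le\Lambda h(y)\}.$$
The set $Y$ is a convex cone containing $\mathbf e$, and its nonzero elements have positive height.

Suppose $y\in-Y$ and $y'\in Y$ satisfy $h(y)\le-\ell$ and $h(y')\ge\ell$. Then
$$\nu(y'-y)\ge h(y'-y)\ge\max\{2\ell,\ (\nu(y)+\nu(y'))/\Lambda\}.$$
We can therefore fix $\ell$ so large that $\delta\le\frac12$ in (M) whenever $F$ lies in $(-Y)\cap\{h\le-\ell\}$ and $F'$ lies in $Y\cap\{h\ge\ell\}$.

**The search.** Give each vertex $y$ a uniformly random ordering $\pi_y$ of $\mathcal S$, independently of everything else. We keep the letter $P$ for the joint law.

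Initially only $0$ is *reached*. A reached vertex is *active* if some step has not yet been tried from it. A *move* consists of the following:

1. Select the highest active vertex $y$, breaking ties in favour of the most recently reached.
2. Try the first untried step $z$ in $\pi_y$, that is, examine the edge $\{y,y+z\}$.
3. If this edge is open and $y+z$ is not yet reached, declare $y+z$ reached.

The cluster of $0$ is almost surely finite, so the search reaches all of it.

A *transcript* $\tau$ with end $X(\tau)=x$ is a possible list of moves, with the states of the examined edges, up to the move that reaches $x$. The empty transcript has end $0$. Define
$$W(\tau)=e^{h(X(\tau))}P(\text{the search begins with }\tau).$$
Then
$$g(x):=e^{h(x)}G(x)=\sum_{X(\tau)=x}W(\tau).$$
By Theorem 1, $g(x)\le e^{o(|x|)}$ uniformly in $t$.

**Cuts.** A list of moves is *forward from $v$* if all edges it examines lie in $v+Y$, and the closed ones lie in $\{h\ge h(v)+\ell\}$. It is *backward from $v$* if all edges it examines lie in $v-Y$, and the closed ones lie in $\{h\le h(v)-\ell\}$.

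A reached vertex $v$ is a *cut* of $\tau$ if the moves up to and including the one reaching $v$ are backward from $v$, and the remaining moves are forward from $v$. A cut is *interior* if it differs from $0$ and $X(\tau)$.

**Lemma 4.** Let $\tau$ be a transcript that is backward from its end $x$, and let $\tau'$ be a transcript that is forward from $0$. Write $\tau\tau'$ for $\tau$ followed by the translate $x+\tau'$.

(a) The list $\tau\tau'$ is a transcript, and every transcript with a cut at $x$ has this form.

(b) The cuts of $\tau\tau'$ are the cuts of $\tau$ together with the translated cuts of $\tau'$.

(c) $W(\tau\tau')\asymp W(\tau)W(\tau')$.

*Proof.* (a) When $x$ is reached, no step has been tried from it. All other vertices touched so far are strictly lower, and so lie outside $x+Y$. As long as the later moves stay in $x+Y$, the search therefore runs exactly like a fresh search from $x$. This proves both assertions.

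(b) If $v'-v\in Y$, then a list forward from $v'$ is forward from $v$, and a list backward from $v$ is backward from $v'$. So a cut of either part is a cut of $\tau\tau'$. The converse holds because both properties pass to sublists.

(c) The two parts use the orderings of disjoint sets of vertices, so these probabilities factorize exactly. Consider the examined edges having an endpoint at height distance less than $\ell$ from $x$. There are at most $C$ of them, and all are open. By (3), dropping the conditions on these edges changes each of the three probabilities by a bounded factor. The remaining edge events factorize up to a factor in $[\frac12,\frac32]$, by the choice of $\ell$. ∎

## 4. Transcripts without cuts are rare

Let $I(x)$ be the total weight $W$ of the transcripts with end $x$ and no interior cut.

**Proposition 5.** There is $\gamma>0$ such that $I(x)\le Ce^{-2\gamma|x|}$.

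*Proof.* Put $H=h(x)$. If $H\le\nu(x)/2$, the bound follows from $I\le g$ and Theorem 1. So assume $H>\nu(x)/2$.

In this proof, distances and lengths are measured with $\nu$, and $U(y,r)$ is the closed $\nu$-ball. Put $\varepsilon=10^{-5}/\kappa$. We fix a large constant $L\ge3\ell$, and then take $|x|$ large.

**Step 1: a skeleton.** We choose points $y_0=0,y_1,\dots$ in $\mathbb Z^d$. At each stage, $V$ is the union of the balls $U(y_i,(1+\varepsilon)L)$ around the points chosen so far. A vertex $y\notin V$ is *eligible* if an open path avoiding $V$ joins it to the complement of $U(y,L)$. An ineligible vertex stays ineligible as $V$ grows.

A *round of reach $\rho$* goes through $y_0,y_1,\dots$ in order, including the points added during the round. While $U(y_j,\rho)$ contains an eligible vertex, we append the lexicographically first one as a child of $y_j$ and update $V$.

Run a round of reach $(1+2\varepsilon)L$ and then a round of reach $2\kappa L$. Let them add $N_1$ and $N_2$ points, and put $N=N_1+N_2$.

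Parent indices are nondecreasing within each round, so the first $n$ additions have at most $(CL^d)^n$ possible histories. A given history forces $n$ connection events. The $i$-th is supported in $U(y_i,L+R)$ minus the set $V$ of that stage. These supports are at mutual distance at least $\varepsilon L-R$. By Theorem 1, each event has probability at most $e^{-L+o(L)}$. Applying (M) repeatedly, we get for large $L$
$$P(N\ge n)\le\big(CL^de^{-L+o(L)}\big)^n\le e^{-(1-\varepsilon)Ln}.$$
So the construction terminates almost surely, and
$$P\big(LN>(1+2\varepsilon)H\big)\le e^{-(1+\varepsilon/2)H}.\tag{5}$$

Let $Z=\{y_0,\dots,y_N\}$, and let $\mathcal N$ be its closed $3L$-neighbourhood. We need two facts.

*(S1) The cluster of $0$ lies within distance $3L$ of $\{y_0,\dots,y_{N_1}\}$, and hence in $\mathcal N$.*

Consider the end of the first round, and an open path from $0$ to some $z\notin V$. The vertex $y$ following its last visit to $V$ is within $(1+2\varepsilon)L$ of a chosen point. So $y$ is ineligible, which forces $\nu(z-y)\le L$.

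*(S2) A cluster that comes within distance $2\kappa L$ of $Z$ either lies in $\mathcal N$ or has diameter at most $2L$.*

If it does not lie in $\mathcal N$, it contains a vertex $y$ with $3L<\operatorname{dist}(y,Z)\le2\kappa L$. Then $U(y,L+R)$ misses $V$. Since $y$ is ineligible, its cluster lies in $U(y,L)$.

**Step 2: many narrow places.** Suppose that $0\leftrightarrow x$ and $LN\le(1+2\varepsilon)H$. By (S1), $H\le(1+2\varepsilon)LN_1+3L$. Hence $LN_2\le5\varepsilon H$.

Let $\Gamma$ consist of all parent–child segments and a shortest segment from $Z$ to $x$. It is connected. Its length, counted with multiplicity, is at most
$$(1+2\varepsilon)^2H+10\kappa\varepsilon H+3L\le1.001H.$$

Let $\sigma$ be the image under $h$ of the length measure on $\Gamma$. Since $|h|\le\nu$ and $h(\Gamma)\supset[0,H]$, the measure $\sigma'=\sigma-\mathrm{Leb}|_{[0,H]}$ is nonnegative. Its mass is at most $H/1000$.

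Call $r\in[0,H]$ *good* if $\sigma'([r-2s,r+2s])<s$ for every $s>0$. By the Vitali covering lemma, the other levels have measure at most $20\sigma'(\mathbb R)\le H/50$.

Let $r$ be good and $s>0$. Some component $\Gamma_0$ of $\Gamma\cap\{|h-r|\le2s\}$ covers all heights in $[r-2s,r+2s]\cap[0,H]$. Any other component reaches the boundary of this slab, because $\Gamma$ is connected. If it also met $\{|h-r|\le s\}$, its length would be at least $s$, contradicting goodness.

So $\Gamma\cap\{|h-r|\le s\}\subset\Gamma_0$, and $\Gamma_0$ has length at most $5s$. Applying this with $s+3L$ in place of $s$ gives
$$\operatorname{diam}\big(\mathcal N\cap\{|h-r|\le s\}\big)\le5s+21L.$$
Choose $v$ in the cluster of $0$ with $|h(v)-r|\le R$. Then
$$\nu(y-v)\le5|h(y-v)|+22L\qquad\text{for all }y\in\mathcal N.\tag{6}$$

Now choose greedily $M=\lfloor H/(20\kappa L)\rfloor$ good levels in $[3L,H-3L]$ that are at least $4\kappa L$ apart. This gives a set $\mathcal V$ of $M$ vertices of the cluster satisfying (6). Their heights lie in $[2L,H-2L]$ and are at least $3\kappa L$ apart. We fix $\mathcal V$ as a function of the skeleton and the cluster.

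**Step 3: gates produce cuts.** Let
$$Q_v=\{y\in\mathbb Z^d:\ |h(y-v)|\le L,\ \nu(y-v)\le\kappa L\}.$$
On the event $0\leftrightarrow x$, call a vertex $v$ with $2L\le h(v)\le H-2L$ a *gate* if the following hold.

- **(G1)** All edges inside $Q_v$ are open, and $\pi_y$ begins with $\mathbf e$ for every $y\in Q_v$.
- **(G2)** Every $y$ in the cluster of $0$ satisfies $\nu(y-v)\le5|h(y-v)|+7\kappa L$.
- **(G3)** An open path from $0$ can first enter $\{h\ge h(v)-L\}$ only inside $U(v,27L)$. An open path from $x$ can first enter $\{h\le h(v)+L\}$ only inside $U(v,27L)$.

We claim that if there is a gate $v$, then the transcript ending at $x$ has an interior cut. In this step, measure heights relative to $v$.

Let $a_0$ be the first reached vertex of height at least $-L$. By (G3), $a_0\in U(v,27L)$. Put $a_i=a_0+i\mathbf e$, and let $a_k$ be the last of these points with height at most $L$. The points $a_0,\dots,a_k$ lie within $(27+2\beta)L$ of $v$, hence in $Q_v$. By (G1), the next $k$ moves run straight from $a_0$ to $a_k$.

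By (G3), an open path at heights above $L-R$ joins $x$ to some $a'\in U(v,27L)$ with height in $(L-R,L]$. We can join $a'$ to $a_k$ inside $Q_v$ at heights at least $L/2$: descend from both by a suitable bounded number of steps $-\mathbf e$, and use a connector.

So an open path at heights at least $L/2$ joins $a_k$ to $x$. Until $x$ is reached, this path contains a reached vertex followed by an unreached one, and the former is active. Hence every move after the straight run is made from height at least $L/2$.

Choose $u=a_i$ with $|h(u-v)|\le R$. The edges of the straight run are open and lie on the line $u+\mathbb R\mathbf e$. Any vertex $y$ touched by another move satisfies $|h(y-u)|\ge L/3\ge\ell$. It lies below $u$ for moves before the run, and above $u$ for moves after it. It is also within $R$ of the cluster, so (G2) gives
$$\nu(y-u)\le5|h(y-u)|+9\kappa L\le\Lambda|h(y-u)|.$$
Thus $u$ is an interior cut.

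**Step 4: creating gates.** Let $\mathcal B$ be the event that $0\leftrightarrow x$, that $LN\le(1+2\varepsilon)H$, and that there is no gate. For a set $J$ of $j\ge1$ vertices, let $\Phi_J$ open all edges inside each $Q_v$, $v\in J$, and reset the orderings there to a fixed ordering beginning with $\mathbf e$.

Take a configuration in $\mathcal B$ and $J\subset\mathcal V$. We check that every $v\in J$ is a gate after applying $\Phi_J$. Condition (G1) is clear. By (S1) and (S2), the new cluster of $0$ lies in
$$\mathcal N\cup\bigcup_{v'\in J}U(v',(\kappa+2)L).\tag{7}$$
For $y\in\mathcal N$, (G2) follows from (6). For $y\in U(v',(\kappa+2)L)$, applying (6) to the point $v'$ gives
$$\nu(y-v)\le5|h(y-v)|+6(\kappa+2)L+22L,$$
which implies (G2).

A path as in (G3), stopped at its first entrance, uses no edge inside $Q_v$. It therefore lies in the set (7) with $v$ removed from $J$. Its endpoint is within height distance $L$ of $v$. By the separation of heights in $\mathcal V$, that endpoint lies in $\mathcal N$. Now (6) gives (G3).

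Next, closing edges preserves (G2) and (G3). So a gate of the new configuration whose box misses every $Q_v$, $v\in J$, was already a gate of the old one. There were none, so the new configuration has at most $C_1j$ gates.

Let $\mathcal A_J$ be the event that $0\leftrightarrow x$, that all points of $J$ are gates, and that there are at most $C_1j$ gates. The event $\Phi_J^{-1}\mathcal A_J$ does not depend on the modified coordinates. So (3) gives $P(\Phi_J^{-1}\mathcal A_J)\le C^jP(\mathcal A_J)$. Each configuration belongs to at most $2^{C_1j}$ of the events $\mathcal A_J$. Therefore
$$\binom Mj P(\mathcal B)\le\sum_{|J|=j}P(\Phi_J^{-1}\mathcal A_J)\le C_2^{\,j}\,G(x),$$
with $C_2\ge1$.

Take $j=\lfloor M/(2C_2)\rfloor\ge c|x|$. Since $\binom Mj\ge(M/j)^j$, we get $P(\mathcal B)\le2^{-j}G(x)$. Together with (5) and Step 3, this gives
$$I(x)\le e^{-\varepsilon H/2}+2^{-j}g(x).$$
Since $g(x)\le e^{o(|x|)}$, the proposition follows. ∎

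## 5. Walks with steps independent up to a constant

This section does not involve percolation. Let $(X_i)_{i\in\mathbb Z}$ be a stationary sequence in $\mathbb Z^d$. Assume the following for some $K\ge1$ and $\gamma>0$.

- **(W1)** The joint law of $(X_i)_{i\le0}$ and $(X_i)_{i\ge1}$ lies between $K^{-1}$ and $K$ times the product of their laws.
- **(W2)** $\mathbb Ee^{\gamma|X_1|}\le K$.
- **(W3)** For some unit vector $w$, almost surely $w\cdot X_1\ge1/K$.
- **(W4)** The vectors $z$ with $|z|\le K$ and $\mathbb P(X_1=z)\ge1/K$ generate the group $\mathbb Z^d$.

Put $S_n=X_1+\dots+X_n$, $p_n(x)=\mathbb P(S_n=x)$ and $\mathcal G=\sum_{n\ge0}p_n$. Let $m=\mathbb EX_1$ and $\hat m=m/|m|$, and write $x^\perp$ for the component of $x$ orthogonal to $m$.

By (W2) and (W3), $|m|\asymp1$, $\mathcal G\le1$, and $p_n(x)=0$ for $n>K|x|$. By (W1) and (W2),
$$\mathbb Ee^{\gamma(|X_1|+\dots+|X_n|)}\le K^{2n}.\tag{8}$$

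**Proposition 6.** For $x\ne0$, with constants depending only on $K,\gamma,d$:

(a) $\mathcal G(x)\le C|x|\exp(-c|x^\perp|^2/|x|)$.

(b) $\mathcal G(x)\le C|x|^{-(d-1)/2}$.

(c) $\mathcal G(x)\ge c|x|^{-(d-1)/2}$ if $|x|\ge C$, $x\cdot m>0$ and $|x^\perp|\le|x|^{1/2}$.

*Proof.* **Step 1: the transverse scale is $\sqrt n$.** We adapt the duality argument for ladder epochs [F, Chapter XII]. For $d=1$, Steps 1 and 2 are not needed.

Fix a unit vector $u\perp m$. Put $\xi_i=u\cdot X_i$ and
$$T_k=\xi_1+\dots+\xi_k,\qquad T_k^*=\xi_0+\dots+\xi_{1-k},\qquad M_n=\mathbb E\max_{0\le k\le n}T_k.$$
Only finitely many generating sets can occur in (W4), so $\mathbb E\xi_1^+=\mathbb E\xi_1^-\ge c$. By Cauchy–Schwarz and (W2), also $\mathbb E\min(\xi_1^\pm,1)\ge c$. The estimates on records below apply equally to $\pm T$ and $\pm T^*$.

Call $k\ge0$ a *weak record* if $T_k\ge T_j$ for all $j<k$, and a *strict record* if all these inequalities are strict. After a weak record $k$, the running maximum increases by $\xi_{k+1}^+$. Hence, summing over weak records, for $r\ge0$,
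$$\sum_{k<n}\xi_{k+1}^+\le\max_{k\le n}T_k,\qquad\sum_{k:\,T_k\le r}\min(\xi_{k+1}^+,1)\le r+1.$$
Taking expectations and using (W1),
$$\mathbb E\#\{\text{weak records }k<n\}\le CM_n,\qquad \mathbb E\#\{\text{weak records with }T_k\le r\}\le C(1+r).\tag{9}$$

Let $\zeta=\min\{k:T_k>0\}$. By stationarity, $(T_k-T_{k-j})_{0\le j\le k}$ has the law of $(T_j^*)_{0\le j\le k}$. Therefore
$$\mathbb P(\zeta>k,\ T_k\ge-r)=\mathbb P(k\text{ is a weak record of }-T^*,\ -T^*_k\le r).\tag{10}$$
By (9) for $-T^*$, these probabilities sum over $k$ to at most $C(1+r)$. So (W1) gives
$$\mathbb E[T_\zeta;\zeta<\infty]=\sum_k\mathbb E\big[(T_k+\xi_{k+1})^+;\zeta>k\big]\le C\,\mathbb E[\xi_1^+(1+\xi_1^+)]\le C.$$

The maximum is the sum of the increments between successive strict records. So the last bound and (W1) give $M_n\le C\,\mathbb E\#\{\text{strict records }k<n\}$. With (9), the expected numbers of weak and of strict records before time $n$ are both $\asymp M_n$.

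Let $a_k=\mathbb P(k\text{ is a strict record of }T)$ and $b_k=\mathbb P(\zeta>k)$. We have shown that $\sum_{k<n}a_k\asymp M_n$. By (10) with $r=\infty$, and since $\mathbb ET_n=0$,
$$\sum_{k<n}b_k\asymp\mathbb E\max_{j\le n}(-T^*_j)=\mathbb E\max_{j\le n}(T_{n-j}-T_n)=M_n.$$
Decomposing at the first maximum on $[0,N]$ and using (W1) gives $\sum_{k\le N}a_kb_{N-k}\asymp1$. Summing this over $N<n$ and over $N<2n$ gives $(\sum_{k<n}a_k)(\sum_{k<n}b_k)\asymp n$. Hence $M_n\asymp\sqrt n$.

**Step 2: moments, and proof of (a).** Put $Z_n=\max_{k\le n}|T_k|$, so that $\mathbb EZ_n\asymp\sqrt n$. Let $\lambda=D\sqrt n$ for a large constant $D$, and let $\xi^{\max}=\max_{1\le k\le n}|\xi_k|$.

As in Hoffmann-Jørgensen's inequality, decompose at the first time $|T_k|>\lambda$. By (W1),
$$\mathbb Ee^{Z_n/\lambda}\le e+Ke\;\mathbb E\big[e^{\xi^{\max}/\lambda};Z_n>\lambda\big]\;\mathbb Ee^{Z_n/\lambda}.$$
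All terms are finite by (8). We have $\mathbb P(Z_n>\lambda)\le C/D$. Jensen's inequality gives $\mathbb Ee^{2\xi^{\max}/\lambda}\le(Kn)^{2/(\gamma\lambda)}\le2$ for large $D$. By Cauchy–Schwarz, we can thus fix $D$ so that
$$\mathbb Ee^{Z_n/(D\sqrt n)}\le2e\qquad(n\ge1).\tag{11}$$

By the Paley–Zygmund inequality, $\mathbb P(Z_n>c\sqrt n)\ge c$. Let $\zeta'$ be the first time $|T_k|>c\sqrt n$. By (W1) and Jensen's inequality,
$$\mathbb E|T_n|\ge K^{-1}\sum_{k\le n}\mathbb E[|T_k|;\zeta'=k]\ge c\sqrt n.\tag{12}$$

For $0<s\le1/D$, split time into blocks of length $\lfloor(Ds)^{-2}\rfloor$. Then (11) and (W1) give $\mathbb Ee^{sT_N}\le Ce^{Cs^2N}$. If $x^\perp\ne0$, take $u=x^\perp/|x^\perp|$ and $s=c|x^\perp|/|x|$. Markov's inequality, summed over $N\le K|x|$, proves (a). The case $x^\perp=0$ is trivial.

**Step 3: the phase moves.** For nonzero $\theta\in[-\pi,\pi]^d$, put $\rho(\theta)=|\theta\cdot\hat m|+|\theta^\perp|^2$. We claim that there is an integer $l$ with
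$$1\le l\le C/\rho(\theta),\qquad \mathbb E|1-e^{i\theta\cdot S_l}|\ge c.\tag{13}$$

Write $\Xi=\theta\cdot S_l$ and $s_l=l|\theta\cdot\hat m|+\sqrt l\,|\theta^\perp|$. By (11) and (W2), $\mathbb E\Xi^2\le Cs_l^2$. We also have
$$\mathbb E|\Xi|\ge l|\theta\cdot m|,\qquad \mathbb E|\Xi|\ge c\sqrt l\,|\theta^\perp|-Cl|\theta\cdot\hat m|,$$
the second by (12). Together these give $\mathbb E|\Xi|\ge cs_l$. Hence
$$\mathbb E|1-e^{i\Xi}|\ge\tfrac2\pi\,\mathbb E[|\Xi|;|\Xi|\le\pi]\ge cs_l-Cs_l^2.$$

Fix a small $\eta_0>0$. If $\rho(\theta)\le\eta_0$, take $l=\lfloor\eta_0/\rho(\theta)\rfloor$. Then $\eta_0/2\le s_l\le2\sqrt{\eta_0}$, and (13) follows. Otherwise $l=1$ works, by (W4) and compactness.

**Step 4: Fourier decay after averaging in time.** Put $F_n=\sum_{0\le j<n}e^{i\theta\cdot S_j}$ and $f_n=\|F_n\|_2$. For $k\in\{0,l\}$, define
$$F^-=e^{-i\theta\cdot S_n}F_n,\qquad U_k=e^{i\theta\cdot(S_{n+k}-S_n)},\qquad F_k^+=\sum_{0\le j<n}e^{i\theta\cdot(S_{n+k+j}-S_{n+k})}.$$
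These depend on three consecutive blocks of steps.

The sum $e^{i\theta\cdot S_n}(F^-+U_kF^+_k)$ differs from $F_{2n}$ by at most $2l$. The parallelogram law therefore gives
$$\|F^--U_kF_k^+\|_2^2\le\Delta:=4f_n^2-\big((f_{2n}-2l)^+\big)^2.$$
Let $\tilde F^-,\tilde U,\tilde F^+$ be independent, with the laws of $F^-,U_l,F_n$. By (W1), both $\|\tilde F^--\tilde F^+\|_2$ and $\|\tilde F^--\tilde U\tilde F^+\|_2$ are at most $K\sqrt\Delta$. Hence $\|1-\tilde U\|_2\,f_n\le2K\sqrt\Delta$, and (13) gives $\Delta\ge cf_n^2$.

So there is a constant $\alpha\in(0,\frac12]$ with $f_{2n}\le2^{1-\alpha}f_n+2l$. Consequently $f_n\le2^{1-\alpha}f_{\lfloor n/2\rfloor}+3l$ for $n\ge2$. Iterating until the index is below $2l$ gives $f_n\le Cl(n/l)^{1-\alpha}$ for $n\ge l$.

The probability distribution $q_n=\frac1n\sum_{j<n}p_j$ has Fourier transform $\mathbb EF_n/n$. Thus
$$|\hat q_n(\theta)|\le C(1+n\rho(\theta))^{-\alpha}.\tag{14}$$

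**Step 5: proof of (b).** Define the symmetric linear map
$$A_nx=\frac{x\cdot\hat m}{n}\,\hat m+\frac{x^\perp}{\sqrt n}.$$
Let $V_n$ be the image under $A_n$ of a sample from $q_n$, and let $\psi_n$ be its characteristic function.

The set $\Omega_n=A_n^{-1}[-\pi,\pi]^d$ contains the ball of radius $\pi\sqrt n$. On $\Omega_n$, (14) gives $|\psi_n(\eta)|\le C(1+|\eta|)^{-\alpha}$. By Fourier inversion,
$$n^{(d+1)/2}q_n^{*k}(x)=(2\pi)^{-d}\int_{\Omega_n}e^{-i\eta\cdot A_nx}\psi_n(\eta)^k\,d\eta.\tag{15}$$
Fix an integer $k_0>d/\alpha$. Then $\sup q_n^{*k_0}\le Cn^{-(d+1)/2}$.

For large $|x|$, take $n=\lfloor c|x|\rfloor$ with $c$ small. By (8), the times $N<k_0n$ contribute an exponentially small amount to $\mathcal G(x)$. For $N\ge k_0n$ and any $j_1,\dots,j_{k_0}<n$, (W1) gives
$$p_N\le K^{k_0}\,p_{j_1}*\dots*p_{j_{k_0}}*p_{N-\sum j_i}.$$
Sum over $N\le K|x|$ and average over the $j_i$. This gives
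$$\sum_{N\ge k_0n}p_N(x)\le K^{k_0}\sum_{r\le K|x|}(q_n^{*k_0}*p_r)(x)\le C|x|\,n^{-(d+1)/2},$$
which proves (b).

**Step 6: proof of (c).** Choose a constant $r$ such that $|\psi_n|\le\frac12$ on $\Omega_n\cap\{|\eta|\ge r\}$, and let $n\ge r^2$. For $0<|\eta|\le r$, put $j=\lceil r/|\eta|\rceil$. Then $j\eta\in\Omega_n$ and $|j\eta|\ge r$. The inequality $1-\cos js\le j^2(1-\cos s)$ gives
$$\tfrac34\le1-|\psi_n(j\eta)|^2\le j^2\big(1-|\psi_n(\eta)|^2\big).$$
So $|\psi_n(\eta)|\le e^{-c|\eta|^2}$ for $|\eta|\le r$. Also $\mathbb E|V_n|^3\le C$, by (11) and (W2). In particular, the covariance matrix of $V_n$ has eigenvalues in $[c,C]$. Let $\mathfrak n_n$ be the centred Gaussian density with this covariance.

In (15), the region $|\eta|>r$ contributes at most $C2^{-k}$. On the remaining region, rescale $\eta$ by $k^{-1/2}$ and use Taylor's formula, with dominating function $e^{-c|\eta|^2}$. As $k\to\infty$, uniformly in $x$ and $n\ge r^2$,
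$$k^{d/2}n^{(d+1)/2}q_n^{*k}(x)-\mathfrak n_n\Big(\frac{A_nx-k\,\mathbb EV_n}{\sqrt k}\Big)\longrightarrow0.$$

Here $\mathbb EV_n=\frac{n-1}{2n}m$. For $x$ as in (c), take $n=\lceil2x\cdot\hat m/(k|m|)\rceil$. Once $|x|$ is large in terms of $k$, the vector $A_nx-k\,\mathbb EV_n$ has longitudinal part at most $k|m|/(2n)\le1$ and transverse part at most $\sqrt{k|m|}$. The argument of $\mathfrak n_n$ is then bounded independently of $k$.

We can therefore fix a large $k$ for which $q_n^{*k}(x)\ge cn^{-(d+1)/2}$. Finally, (W1) gives
$$q_n^{*k}(x)\le K^kn^{-k}\sum_{j_1,\dots,j_k<n}p_{j_1+\dots+j_k}(x)\le K^kn^{-1}\mathcal G(x).$$
This proves (c). ∎

## 6. Proof of Theorem 2

Fix $t\in\mathcal T$. A *bridge* is a transcript for which both $0$ and the end are cuts. A *letter* is a nonempty bridge with no interior cut. By Lemma 4, bridges correspond bijectively to finite words in the letters, and $W(uv)\asymp W(u)W(v)$ for all words $u,v$.

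Let $B(x)$ be the total weight of the bridges with end $x$. Splitting a transcript at its first and last interior cuts gives
$$B\le g\le I+C\,I*B*I.\tag{16}$$
Write $|u|$ for the number of letters of $u$. By Proposition 5,
$$\sum_{|u|=n}W(u)e^{\gamma|X(u)|}\le C^n.\tag{17}$$

**The total weights are of order one.** Let $\mathcal Z_n=\sum_{|u|=n}W(u)$. A single open move along $\mathbf e$ is a letter, so $\mathcal Z_1>0$. Since $\mathcal Z_{n+n'}\asymp\mathcal Z_n\mathcal Z_{n'}$, Fekete's lemma gives $\mathcal Z_n\asymp\lambda^n$ for some $\lambda>0$. We show that $\lambda=1$.

By (17), there is $a>0$ such that, for $n\le ar$, the $n$-letter words with $|X|\ge r$ have total weight at most $e^{-\gamma r/2}$. Hence
$$\mathcal Z_n\le1+\sum_{|x|<n/a}g(x)\le e^{o(n)},$$
so $\lambda\le1$. Similarly,
$$B(x)\le(a|x|+1)e^{-\gamma|x|/2}+\sum_{n>a|x|}\mathcal Z_n.$$
If $\lambda<1$, then $B$ decays exponentially, and by (16) so does $g$. This contradicts Theorem 1 in a direction where $t\cdot x=\nu(x)$. So $\mathcal Z_n\asymp1$.

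**A stationary sequence.** We use the standard construction of Gibbs measures, as in [Bo]. Sample an $N$-letter word with probability $W/\mathcal Z_N$. At any position where it fits, a given word $u$ appears with probability $\asymp W(u)$.

Shift to a uniformly chosen position and take a subsequential limit as $N\to\infty$. The laws are tight because $\mathcal Z_1<\infty$. The limit is a stationary law $\mu$ on two-sided sequences of letters, with $\mu(u)\asymp W(u)$.

Let $X_i$ be the end of the $i$-th letter. Then $B\asymp\mathcal G$. We check the hypotheses of Section 5, uniformly in $t$.

- (W1) follows from $\mu(uv)\asymp\mu(u)\mu(v)$.
- (W2) follows from (17).
- (W3) holds because $X_1$ is a nonzero lattice point of $Y$.
- For (W4), let $z\in\mathcal S$ have $h(z)\ge0$. Three successive open moves along $\mathbf e,z,\mathbf e$ form a transcript, by the tie-breaking rule. It is a bridge, since $\mathbf e$ and $\mathbf e+z$ lie in $Y$. Its weight is at least $(p/|\mathcal S|)^3$. So its letters have bounded ends and $\mu$-probability at least $c$, as does the one-move letter $\mathbf e$. The group generated by these ends contains every such $z$. Since $\mathcal S=-\mathcal S$, it is $\mathbb Z^d$.

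**Proof of (1).** By (16) and Proposition 5,
$$c\,\mathcal G(x)\le g(x)\le C\sum_ye^{-\gamma|y|}\mathcal G(x-y).\tag{18}$$
Split the sum at $|y|=|x|/2$ and use Proposition 6(b) and $\mathcal G\le1$. This gives $g(x)\le C|x|^{-(d-1)/2}$. Choosing $t$ dual to $x$ proves the upper bound in (1).

Splitting at $|y|=|x^\perp|/2$ and using Proposition 6(a) gives $g(x)\le C|x|e^{-c|x^\perp|^2/|x|}$. Apply this at $[Nx]$ and let $N\to\infty$. By Theorem 1,
$$\nu(x)-t\cdot x\ge c|x^\perp|^2/|x|\qquad(x\in\mathbb R^d\setminus\{0\}).\tag{19}$$
If $t$ is dual to $x$, then (19) forces $x^\perp=0$. Since $t\cdot x$ and $t\cdot m$ are positive, $x$ is a positive multiple of $m$. Proposition 6(c) and (18) now give the lower bound in (1) for large $|x|$. The remaining $x$ are covered by (4).

**Proof of (2).** Let $t$ be dual to the unit vector $s$, so that $\hat m=s$. For $y\perp s$ with $|y|\le1$, (19) gives
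$$\nu(s+y)-\nu(s)-t\cdot y\ge c|y|^2.$$

For small $y\neq0$, put $N=1/(4|y|^2)$. The point $x=[N(s+y)]$ satisfies the conditions of Proposition 6(c). Comparing the resulting lower bound on $g(x)$ with the upper bound in (1) gives $\nu(x)-t\cdot x\le C$. Dividing by $N$,
$$\nu(s+y)-\nu(s)-t\cdot y\le C|y|^2.$$
For $|y|$ bounded away from $0$, this last bound is trivial. By homogeneity, $\nu$ is differentiable at $s$ with gradient $t$, and (2) follows. ∎

## 7. Proof of Theorem 3

Take nearest-neighbour edges. Write $|\mathcal C|$ for the number of edges of a cluster $\mathcal C$, and $\mathcal C_0$ for the cluster of $0$. Let $\varphi:\{0,1,\dots\}\to[1,2]$ satisfy $\varphi(0)=1$. On a finite edge set, with all other edges closed, define
$$\mu_\varphi(\omega)\propto\prod_{\text{clusters }\mathcal C}\lambda^{|\mathcal C|}\varphi(|\mathcal C|).$$

Fix $\lambda>0$ so small that, in Bernoulli percolation with parameter $4\lambda$, the event $|\mathcal C_0|\ge n$ has probability at most $e^{-n}$ for all $n$. Under $\mu_\varphi$, each edge is open with conditional probability in $[\lambda/5,2\lambda]$ given the others. This gives (I) and (E).

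**Mixing.** We use a swap in the spirit of disagreement percolation [vdB]. Given $\omega,\omega'$ and a vertex set $V$, exchange the two configurations on the clusters of $\omega\cup\omega'$ that meet $V$. This is an involution that moves whole clusters from one configuration to the other.

Let $s=4\sum_{f\in F,f'\in F'}e^{-d(f,f')}$, and assume $s\le\frac12$. Let $a,a'$ be configurations on $F$, and $b,b'$ configurations on $F'$. Sample $\omega$ and $\omega'$ independently, conditioned on $(a,b)$ and $(a',b')$ respectively.

Off $F\cup F'$, their union is dominated by Bernoulli percolation with parameter $4\lambda$. So it joins the vertices of $F$ to those of $F'$ with probability at most $s$. When it does not, the swap at the vertices of $F$ exchanges $a$ and $a'$, fixes $b$ and $b'$, and preserves the product of the weights. Thus
$$(1-s)\,\mu_\varphi(a,b)\,\mu_\varphi(a',b')\le\mu_\varphi(a',b)\,\mu_\varphi(a,b').$$
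Summing over $(a',b')$, and separately over $(a,b')$, gives
$$1-s\le\frac{\mu_\varphi(a,b)}{\mu_\varphi(a)\mu_\varphi(b)}\le\frac1{1-s}.$$

This is (M) with $C_0=8$ and $c_0=1$, uniformly in the volume. Passing to a smaller volume amounts to conditioning edges to be closed. So the same bound shows that the measures converge along every exhaustion to a single limit $P_\varphi$. This limit is translation invariant and satisfies (I), (E) and (M).

**Dependence on $\varphi$.** Suppose $\varphi=\varphi'$ on $[0,n)$. Sample $\omega$ from $\mu_\varphi$ conditioned on all vertices of $V$ being isolated, and sample $\omega'$ independently from $\mu_{\varphi'}$. With probability at least $1-|V|e^{-n}$, the swap at $V$ moves only clusters with fewer than $n$ edges, and so preserves the product of the weights. Hence
$$(1-|V|e^{-n})\,P_\varphi(V\text{ isolated})\le P_{\varphi'}(V\text{ isolated}),$$
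and the same holds with $\varphi$ and $\varphi'$ exchanged.

If $\mathcal C\ni0$ has vertex set $V$, then $P_\varphi(\mathcal C_0=\mathcal C)=\lambda^{|\mathcal C|}\varphi(|\mathcal C|)P_\varphi(V\text{ isolated})$. So, whenever $(|\mathcal C|+1)e^{-n}\le\frac12$,
$$\frac{P_{\varphi'}(\mathcal C_0=\mathcal C)}{P_\varphi(\mathcal C_0=\mathcal C)}=\frac{\varphi'(|\mathcal C|)}{\varphi(|\mathcal C|)}\Big(1+O\big((|\mathcal C|+1)e^{-n}\big)\Big).\tag{20}$$

Fix an integer $A\ge1+\log(5/\lambda)$. Since $G_\varphi(ke_1)\ge(\lambda/5)^k$, for every $\varphi$ and $k\ge1$ we have
$$P_\varphi\big(k\le|\mathcal C_0|<Ak\ \big|\ 0\leftrightarrow ke_1\big)\ge1-e^{-k}.\tag{21}$$

**Construction.** Put
$$Q_\varphi(n)=\frac{G_\varphi(ne_1)\,G_\varphi((2A-1)ne_1)}{G_\varphi(Ane_1)^2}\Big(\frac{2A-1}{A^2}\Big)^{(d-1)/2}.$$
If the sequence in Theorem 3 converges, its limit is positive by Theorem 2, and so $Q_\varphi(n)\to1$. We construct $\varphi$ for which this fails.

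Start with $\varphi\equiv1$. Suppose that $\varphi$ is eventually equal to $1$, and that $|\log Q_\varphi(n_i)|>\frac14$ at $n_1<\dots<n_k$. Take $n$ so large that $\varphi=1$ on $[n,\infty)$, and that these $k$ inequalities survive every change of $\varphi$ on $[n,\infty)$. This is possible by (20) and the uniform tail bound on $|\mathcal C_0|$.

Let $\varphi'$ equal $2$ on $[n,An)$ and $\varphi$ elsewhere. By (20) and (21), as $n\to\infty$ the ratio $G_{\varphi'}/G_\varphi$ tends to $2$ at $ne_1$, and to $1$ at $Ane_1$ and $(2A-1)ne_1$. So $Q_{\varphi'}(n)/Q_\varphi(n)\to2$.

Since $\log2>\frac12$, for large $n$ one of $\varphi,\varphi'$ satisfies $|\log Q(n)|>\frac14$. Keep that function, set $n_{k+1}=n>n_k$, and continue. The pointwise limit $\varphi$ satisfies $|\log Q_\varphi(n_k)|>\frac14$ for every $k$. ∎

## References

[A1] K. S. Alexander, On weak mixing in lattice models, *Probab. Theory Related Fields* 110 (1998).

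[A2] K. S. Alexander, Power-law corrections to exponential decay of connectivities and correlations in lattice models, *Ann. Probab.* 29 (2001), 92–122.

[AK] Y. Aoun, K. Khettabi, Non-perturbative finite connectivities in supercritical Bernoulli percolation on $\mathbb Z^d$ with $d\ge3$, arXiv:2610.08682.

[AOV] Y. Aoun, S. Ott, Y. Velenik, On the two-point function of the Potts model in the saturation regime, arXiv:2207.02193.

[vdB] J. van den Berg, A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet, *Comm. Math. Phys.* 152 (1993).

[Bo] R. Bowen, Some systems with unique equilibrium states, *Math. Systems Theory* 8 (1974).

[CI] M. Campanino, D. Ioffe, Ornstein–Zernike theory for the Bernoulli bond percolation on $\mathbb Z^d$, *Ann. Probab.* 30 (2002).

[CIV] M. Campanino, D. Ioffe, Y. Velenik, Fluctuation theory of connectivities for subcritical random cluster models, *Ann. Probab.* 36 (2008).

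[DG] L. D'Alimonte, L. Gassmann, Analyticity of the correlation length in subcritical FK-percolation and Potts models, arXiv:2610.23843.

[DM] L. D'Alimonte, I. Manolescu, Near-critical Ornstein–Zernike theory for the planar random-cluster model, arXiv:2510.13648.

[F] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed., Wiley, 1971.

[FH] A. Fribergh, A. Hammond, Mass gap for finite connections in supercritical percolation, arXiv:2611.31981.

[O] S. Ott, Existence and properties of connections decay rate for high temperature percolation models, arXiv:2009.12054.
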